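\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}{Assumption}

\title{Asymptotic independence in the supermarket model with many choices: the critical moment is $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ queues in equilibrium, each job joining the shortest of $d$ randomly chosen queues, with load $\lambda<1$ and a general service time $S$. The ansatz of Bramson, Lu and Prabhakar states that the queues become independent as $N\to\infty$, with the unique equilibrium of a cavity process as common law. For general $S$ it was known only in light traffic. By coupling busy periods, we prove it at any load and for every local service discipline, provided $d\geq3$ and $\lambda^{d/2}\E S^{3/2}\leq d^{-3/2}/20$. This is optimal up to the polynomial factor in $d$. In particular, the ansatz holds for all large $d$ and all local disciplines if and only if $\E S^{3/2}<\infty$.
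\end{abstract}

\section{Introduction}

Fix $\lambda\in(0,1)$, an integer $d\geq2$ and a random variable $S>0$ with $\E S=1$. Jobs arrive at $N$ unit-speed servers according to a Poisson process of rate $\lambda N$, and their sizes are independent copies of $S$. Each job samples $d$ distinct queues uniformly and joins the one with the fewest jobs, ties being broken uniformly. This is the \emph{supermarket model}. If $s_k$ is the fraction of queues with at least $k$ jobs, a given queue with exactly $k$ jobs receives new ones at a rate close to
\begin{equation}\label{rates}
r_k(s)=\lambda g(s_k,s_{k+1}),\qquad g(u,w)=\sum_{j=0}^{d-1}u^jw^{d-1-j},\qquad s_0=1.
\end{equation}

Let $\Pi$ be a law for the state of one queue, and let $s_k$ be the probability under $\Pi$ of having at least $k$ jobs. The \emph{cavity process} in the environment $\Pi$ is a single queue with arrival rates \eqref{rates}. One calls $\Pi$ an \emph{equilibrium environment} if it is invariant for its own cavity process. Write $\Pi^N$ for the invariant law of the network and $\Pi^{N,k}$ for its marginal on $k$ queues. Bramson, Lu and Prabhakar \cite{BLP10,BLP12} proposed the following \emph{ansatz}:
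\begin{itemize}
\item[(a)] there is a law $\Pi$ such that $\Pi^{N,k}\to\Pi^{\otimes k}$ in total variation as $N\to\infty$, for every $k$;
\item[(b)] this $\Pi$ is the unique equilibrium environment.
\end{itemize}
The ansatz reduces the stationary analysis of the network to that of one queue, and it is a hypothesis of several results, such as those of \cite{BLP13}. It was proved in \cite{BLP12} for first-in first-out (FIFO) service with a decreasing hazard rate. For general service laws and disciplines, it was proved there when $\E S^2<\infty$ and the load is small, in any case below $1/4$.

We ask for which $\lambda$, $d$ and $S$ the ansatz holds whatever the local service discipline. The answer is governed by
\[
\kappa=\lambda^{d/2}\,\E S^{3/2}.
\]
The reason is the following. A busy queue receives jobs at a rate of order $\lambda^d$ at most, up to a factor $d$. While it serves a large job of size $S$, it sees about $\lambda^dS$ arrivals, so it can react to a relative change of order $(\lambda^dS)^{-1/2}$ in its environment. Since a job keeps its server for a time $S$, the feedback of the environment on itself can be of order $\E[S(\lambda^dS)^{1/2}]=\kappa$, and no larger.

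Section~\ref{main} states the results and Section~\ref{related} compares them with earlier work. Section~\ref{prelim} contains the estimates on busy periods and on the number of busy queues. The ansatz is proved in Section~\ref{proof}, and the converse in Section~\ref{sharp}.

\subsection{Main results}\label{main}

A \emph{local discipline} is a measurable rule, the same for all queues, for sharing the effort of a server among the jobs present. It never idles when there is work. It may depend only on the ages and sizes of the jobs which have joined that queue since it was last empty. FIFO, last-in first-out, processor sharing and shortest remaining processing time are examples.

The state $x$ of a busy queue is the list of these ages and sizes, and there is a single idle state. The \emph{length} $\ell(x)$, which is the number of jobs present, and the \emph{workload} $v(x)$ are functions of the state. The workload does not depend on the discipline. Attained and residual service times are also functions of $x$, so convergence in total variation extends to them.

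\begin{assu}\label{assu}
We have $d\geq3$ and $\kappa\leq\dfrac1{20\,d^{3/2}}$.
\end{assu}

For any $\lambda<1$ and any $S$ with $\E S^{3/2}<\infty$, this holds for all large $d$. We have not optimized the constant.

\begin{thm}\label{thm1}
Under Assumption~\ref{assu}, the following holds for every local discipline.
\begin{enumerate}
\item There is a unique equilibrium environment $\Pi$.
\item For $N$ large enough, the network has a unique invariant law $\Pi^N$.
\item For every $k\geq1$, $\Pi^{N,k}\to\Pi^{\otimes k}$ in total variation as $N\to\infty$.
\end{enumerate}
\end{thm}

The second result shows that $\kappa$ is the right parameter, for every service law.

\begin{thm}\label{thm2}
Let $d\geq2$, and assume that $2+31/(1-\lambda^d)\leq\kappa\leq\infty$. Then there is a local discipline with at least three equilibrium environments.
\end{thm}

Comparing the two conditions on $\kappa$ gives at once:

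\begin{cor}
Fix $\lambda\in(0,1)$ and write $m=\E S^{3/2}$.
\begin{enumerate}
\item If $m<\infty$, then for all large $d$ the ansatz holds for every local discipline. If $m=\infty$, then for every $d\geq2$ it fails for some local discipline.
\item Let $\varepsilon>0$, and let $m$ be finite and large enough in terms of $\lambda$ and $\varepsilon$. The ansatz holds for every local discipline if $d\geq(2+\varepsilon)\ln m/\ln(1/\lambda)$. It fails for some local discipline if $2\leq d\leq(2-\varepsilon)\ln m/\ln(1/\lambda)$.
\end{enumerate}
\end{cor}

These statements have the following limits. Theorem~\ref{thm1} does not cover $d=2$. Outside Assumption~\ref{assu}, we claim nothing about a prescribed discipline such as FIFO. Theorem~\ref{thm2} contradicts part (b) of the ansatz, and says nothing about (a) alone. Finally, the disciplines of \cite{BLP12} depend only on the jobs currently present, whereas ours may remember earlier jobs of the same busy period. This makes Theorem~\ref{thm1} more general. Theorem~\ref{thm2} uses this freedom, through one integer counter per queue.

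\subsection{Related works}\label{related}

The model goes back to Vvedenskaya, Dobrushin and Karpelevich \cite{VDK} and to Mitzenmacher \cite{Mit}. For exponential service, asymptotic independence in equilibrium was proved by Graham \cite{Gra} and quantified by Luczak and McDiarmid \cite{LM}. The case of a decreasing hazard rate, like the exponential one, rests on a monotonicity property that fails in general.

For general service laws, stability of the network is due to Foss and Chernova \cite{FC} and to Bramson \cite{Bra}. Mean-field limits and propagation of chaos on bounded time intervals are obtained in \cite{AR,FJL}, and the invariant states of the FIFO limit are studied in \cite{AgR}. These works do not identify the limit of $\Pi^N$. The closest result to ours is the light-traffic theorem \cite[Theorem 2.3]{BLP12}. To our knowledge, no published result gives the ansatz for general service laws at a load above $1/4$, for any $d\geq2$; see also the discussions in \cite{FS,LGY}. Theorem~\ref{thm1} reaches every load, and it allows infinite variance.

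The scheme of our proof is taken from the work of Journel and Monmarch\'e \cite{JM} on the Fleming-Viot process with hard killing. They pair the particles of two systems and couple each pair optimally. Outside a set of bad configurations, a pair is separated with a probability bounded by a small multiple of the fraction of separated pairs, which gives a contraction independent of $N$. The bad configurations are shown to have exponentially small probability by comparison with independent processes. Propagation of chaos in equilibrium then follows by running a finite-time estimate from the stationary law.

Here the particles are busy periods, and a configuration is bad when too many queues are busy. Two steps require new arguments. First, separating a pair at the first arrival that is not shared would cost a second moment. We couple whole busy periods instead, using the classical Hellinger bound \cite[Chapter V]{JS}, and this produces the exponent $3/2$. Second, the interaction in \cite{JM} can only lower a Lyapunov function, and there is no such property here. We use instead a reflection argument in the spirit of Loynes \cite{Loy}, together with the representation of the number of busy servers through the starting times of services, as in Reed \cite{Reed}.

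\section{Preliminary results}\label{prelim}

Assumption~\ref{assu} is in force in Sections~\ref{prelim} and~\ref{proof}. Constants $C,c>0$ depend only on $\lambda$ and $d$, and may change from line to line. For a finite signed measure $\mu$, $\|\mu\|$ is the total mass of $|\mu|$. Let $\mathcal S$ be the set of non-increasing sequences $s=(s_k)_{k\geq1}$ of non-negative numbers. It is complete for $|s-s'|=\sup_k|s_k-s'_k|$. We write $\bar F(t)=\Pp(S>t)$, $m=\E S^{3/2}$, and
\[
\eta=\frac{\lambda}{4d},\qquad\beta=\lambda+4\eta,\qquad\theta=2\lambda d\beta^{d-1}\leq6d\lambda^d.
\]
Since $m\geq1$, Assumption~\ref{assu} gives
\begin{equation}\label{small}
\theta\leq\frac1{60d^2},\qquad d\sqrt\theta\,m\leq\frac18.
\end{equation}

In the network, let $s^X\in\mathcal S$ be the sequence of fractions of queues with at least $k$ jobs, and let $b=s^X_1$ be the fraction of busy queues. The $d$ sampled queues all lie in a given set of $Nu$ queues with probability $h_N(u)=\prod_{j=0}^{d-1}(Nu-j)/(N-j)$. The coefficients of this polynomial differ from those of $u^d$ by $O(1/N)$. Therefore:
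\begin{itemize}
\item busy periods start at total rate $\lambda N(1-b^d)+O(1)$;
\item a queue of length $k\geq1$ receives jobs at rate $r_k(s^X)+O(1/N)$, uniformly in $k$.
\end{itemize}
Moreover, a busy queue receives a job only if it is sampled together with $d-1$ other busy queues. Its arrival rate is thus at most $\lambda db^{d-1}$, which is less than $\theta$ when $b\leq\beta$.

\subsection{A dominating busy period}

Consider a queue started with one job of size $S$ and fed by a Poisson process of rate $\theta$ of \emph{potential jobs}, whose sizes are independent copies of $S$. We call its first busy period the \emph{envelope}. Let $B$ be its duration and $J$ the number of potential jobs that arrive during it. Recall that $\E B=1/(1-\theta)$.

\begin{lem}\label{moment}
We have $\E[B\sqrt J]\leq2\sqrt\theta\,m$.
\end{lem}

\begin{proof}
Write $\mu=\E B$ and let $B'$ be an independent copy of $B$. In the usual branching decomposition $B=S+\sum_iB_i$, the $B_i$ form, given $S$, a Poisson process whose intensity is $\theta S$ times the law of $B$. Since $\E[B\mid S]=\mu S$, Jensen's inequality gives $\E[S\sqrt B]\leq\sqrt\mu\,m$. By the Mecke formula \cite[Theorem 4.1]{LP},
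\[
\E B^{3/2}=\E[S\sqrt B]+\theta\,\E\big[SB'\sqrt{B+B'}\big]\leq(1+\theta\mu)\sqrt\mu\,m+\theta\,\E B^{3/2}.
\]
The same computation applies when $B$ is cut after $n+1$ generations on the left and after $n$ generations in the last term. By induction and monotone convergence, $\E B^{3/2}\leq\mu^{5/2}m$.

Adding one potential job before time $B$ extends the envelope by an independent copy of $B$. Hence, by the Mecke formula again,
\[
\E[J\sqrt B]=\theta\,\E\big[B\sqrt{B+B'}\big]\leq2\theta\,\E B^{3/2}.
\]
The Cauchy-Schwarz inequality gives $\E[B\sqrt J]\leq\sqrt{2\theta}\,\E B^{3/2}$. We conclude with $\sqrt2\,\mu^{5/2}\leq2$.
\end{proof}

\subsection{Coupling of two busy periods}

For $s\in\mathcal S$ and $k\geq1$, define the truncated rates
\[
\hat r_k(s)=\lambda g(s_k\wedge\beta,s_{k+1}\wedge\beta)\leq\theta/2,\qquad\hat\alpha(s)=\lambda\big(1-(s_1\wedge\beta)^d\big).
\]
Let $y:[0,\infty)\to\mathcal S$ be a deterministic measurable path. A busy period is \emph{driven by $y$} if it receives jobs at rate $\hat r_k(y(t))$ when its length at time $t$ is $k$. It is discarded when its workload reaches $0$. It can be built from an envelope by accepting each potential job with probability $\hat r_k(y(t))/\theta\leq1/2$, and it then ends no later than the envelope.

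For such a busy period, started at time $u$ with one job, let $Q^y_{u,t}$ be the law of its state at time $t$, restricted to the event that it has not ended. Set
\[
\nu^y_t=\int_0^t\hat\alpha(y(u))\,Q^y_{u,t}\,\dd u,\qquad K(a)=\frac\theta2\,\Pp(B>a)+d\,\E\big[\sqrt J\,\1_{B>a}\big].
\]
By Lemma~\ref{moment} and \eqref{small},
\begin{equation}\label{half}
\int_0^\infty K(a)\,\dd a\leq\theta+2d\sqrt\theta\,m\leq\frac12.
\end{equation}

\begin{lem}\label{coupling}
For any two paths $y,z$ and any $t\geq0$,
\[
\|\nu^y_t-\nu^z_t\|\leq\int_0^tK(a)\sup_{[t-a,t]}|y-z|\,\dd a.
\]
\end{lem}

\begin{proof}
We first show that the square root of the acceptance probability is Lipschitz. Let $\tilde g(u,w)=\sum_{j=0}^{d-2}u^jw^{d-2-j}$ and $M=u\vee w$. Then
\[
\partial_ug+\partial_wg=d\,\tilde g,\qquad g\geq M\tilde g,\qquad\tilde g\leq dM^{d-2}.
\]
Since $d\geq3$, it follows that on $[0,\beta]^2\setminus\{0\}$,
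\[
|\partial_u\sqrt g|+|\partial_w\sqrt g|\leq\frac d2\sqrt{\tilde g/M}\leq\frac d2\sqrt{d\beta^{d-3}}.
\]
Thus $s\mapsto(\hat r_k(s)/\theta)^{1/2}$ is Lipschitz with constant $d/(2\sqrt2\,\beta)$, for every $k$.

Fix $u<t$, and write $\delta=\sup_{[u,t]}|y-z|$ and $\Delta=d\delta/(2\sqrt2\,\beta)$. Build the busy periods driven by $y$ and by $z$ from the same envelope, and condition on the first job and on all the potential jobs. If $B\leq t-u$, both have ended by time $t$. Otherwise, the state at time $t$ is in both cases the same function of at most $J$ successive acceptance decisions.

Given the same earlier decisions, the two queues are in the same state. The next job is then accepted with probabilities $p,p'\leq1/2$ such that $|\sqrt p-\sqrt{p'}|\leq\Delta$; both are $0$ if the busy period has ended. As $p,p'\leq1/2$, we have $|\sqrt{1-p}-\sqrt{1-p'}|\leq|\sqrt p-\sqrt{p'}|$, and so
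\[
\sqrt{pp'}+\sqrt{(1-p)(1-p')}\geq1-\Delta^2.
\]
Let $P,P'$ be the two conditional laws of the sequence of decisions. Summing over the decisions from the last to the first gives $\sum\sqrt{PP'}\geq1-J\Delta^2$. By the Cauchy-Schwarz inequality,
\[
\|P-P'\|\leq2\Big(2-2\sum\sqrt{PP'}\Big)^{1/2}\leq2\sqrt{2J}\,\Delta\leq\frac d\lambda\,\delta\sqrt J.
\]
Couple the two sequences optimally and average over the envelope. This gives
\[
\|Q^y_{u,t}-Q^z_{u,t}\|\leq\frac d\lambda\,\delta\,\E\big[\sqrt J\,\1_{B>t-u}\big].
\]
The lemma follows, because $\hat\alpha\leq\lambda$, $\hat\alpha$ is $(\theta/2)$-Lipschitz, and $\|Q^y_{u,t}\|\leq\Pp(B>t-u)$.
\end{proof}

\subsection{The number of busy queues}

The truncation at $\beta$ is harmless only if the network rarely has $b>\beta$. We prove this now, using only the first inequality in \eqref{small} and $\E S=1$.

\begin{prop}\label{global}
For $N$ large enough, the network has a unique invariant law $\Pi^N$. It is exchangeable and, for all $M>0$,
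\[
\Pi^N(b>\beta)\leq Ce^{-cN},\qquad\Pi^N\big(v(x_1)>M\big)\leq\E(B-M)_++Ce^{-cN}.
\]
\end{prop}

\begin{proof}
Start the network empty. Fix $T>0$, and write $\langle f\rangle=T^{-1}\int_0^T\E f(t)\,\dd t$ and $p=\langle\1_{b>\beta}\rangle$.

\medskip\noindent\emph{Step 1: extra jobs.}
Call \emph{first job} a job that finds its queue idle. We obtain the first jobs by thinning a Poisson process of rate $\lambda N$, each point of which carries an independent size and an independent stream of potential jobs. A busy period that starts at time $u$ thus has an envelope $[u,u+B)$.

Let $r$ be the current arrival rate that the network prescribes for this busy queue. During the envelope, potential jobs are accepted with probability $1\wedge(r/\theta)$, and \emph{extra jobs} arrive from an independent source at rate $(r-\theta)_+$. If the queue is still in the same busy period after the envelope, all its arrivals, at rate $r$, are extra jobs. This construction gives the network its correct law.

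We use the filtration in which the whole stream of potential jobs is revealed when its busy period starts. In this filtration, first jobs and extra jobs have intensities $Ni(t)$ and $Na(t)$ with $i+a\leq\lambda$. Their sizes are independent of the past.

Give each extra job $j$, of size $S_j$, the \emph{virtual start} $\sigma_j$ equal to the end of its envelope plus the total size of the earlier extra jobs of the same busy period. This time is known when $j$ arrives, before $S_j$ is drawn. We say that $j$ is \emph{active} during $[\sigma_j,\sigma_j+S_j)$, and we let $N\xi(t)$ be the number of active extra jobs.

The first job and the accepted potential jobs have total size at most $B$. Consequently, each extra job arrives before its virtual start, and a busy period that has outlasted its envelope has an active extra job. When $b\leq\beta$ we have $r\leq\theta$, so only such busy periods receive extra jobs. Hence
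\begin{equation}\label{extra}
a(t)\leq\theta\xi(t)+\lambda\1_{b(t)>\beta}.
\end{equation}
Each extra job is active for a mean time $1$, so $\langle\xi\rangle\leq\langle a\rangle$. Together with \eqref{extra}, this gives
\begin{equation}\label{xi}
\langle\xi\rangle\leq\frac{\lambda p}{1-\theta}.
\end{equation}

\medskip\noindent\emph{Step 2: reflection.}
Let $V(t)$ be the number of virtual starts in $(0,t]$, and define
\[
Z(t)=V(t)-N\int_0^t(a(u)+\eta)\,\dd u,\qquad R=\Big\{t\geq0:\ Z(t)=\inf_{[0,t]}Z\Big\}.
\]
The jumps of $Z$ are upward. Its running infimum is therefore Lipschitz, decreases at rate at most $N(a+\eta)$, and has zero derivative almost everywhere outside $R$. Thus
\[
-Z(T)\leq N\int_0^T(a+\eta)\1_R\,\dd t.
\]
Since jobs arrive before their virtual start, $\E V(T)\leq NT\langle a\rangle$, that is, $\E Z(T)\leq-N\eta T$. We obtain
\begin{equation}\label{reflect}
\eta\,\langle\1_{R^c}\rangle\leq\langle a\1_R\rangle.
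\end{equation}

\medskip\noindent\emph{Step 3: few queues are busy at the times of $R$.}
Fix $t$. Let $U(t)$ be the number of active extra jobs, plus the number of first jobs whose arrival time $u$ and size $S$ satisfy $u\leq t<u+S$. Let $G(t)$ be the number of envelopes with $u+S\leq t<u+B$. By Step 1,
\[
Nb(t)\leq U(t)+G(t).
\]
The variable $G(t)$ is dominated by a Poisson variable of mean $\lambda N(\E B-1)\leq\eta N$. Hence $\Pp(G(t)>2\eta N)\leq e^{-cN}$.

To bound $U(t)$, set
\[
\Gamma(t)=N\int_0^t\bar F(t-u)\,i(u)\,\dd u+\sum_{j:\,\sigma_j\leq t}\bar F(t-\sigma_j).
\]
First jobs that contribute to $U(t)$ arrive with intensity $N\bar F(t-u)i(u)$. Given the past at its arrival, an extra job contributes with probability $q=\bar F(t-\sigma_j)\1_{\sigma_j\leq t}$, and $1+q(e^\gamma-1)\leq\exp(q(e^\gamma-1))$. Revealing the jobs in their order of arrival thus gives an exponential supermartingale, and for $\gamma>0$,
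\begin{equation}\label{mart}
\E\exp\big(\gamma U(t)-(e^\gamma-1)\Gamma(t)\big)\leq1.
\end{equation}
If $t\in R$, then $V(t)-V(u)\leq N\int_u^t(a+\eta)$ for all $u\in[0,t]$. Take $u=(t-w)_+$ and integrate in $w$ against the law of $S$. This yields
\[
\sum_{j:\,\sigma_j\leq t}\bar F(t-\sigma_j)\leq N\int_0^t\bar F(t-u)\,a(u)\,\dd u+N\eta.
\]
Since $i+a\leq\lambda$ and $\int_0^\infty\bar F=1$, we get $\Gamma(t)\leq N(\lambda+\eta)$ when $t\in R$. By \eqref{mart} with $\gamma$ small, the probability that $t\in R$ and $U(t)>N(\lambda+2\eta)$ is at most $e^{-cN}$. As $\beta=\lambda+4\eta$,
\begin{equation}\label{onR}
\Pp\big(t\in R,\ b(t)>\beta\big)\leq2e^{-cN}.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Combining \eqref{extra}, \eqref{xi}, \eqref{reflect} and \eqref{onR}, we find
\[
p\leq\langle\1_{R^c}\rangle+2e^{-cN}\leq\frac\theta\eta\langle\xi\rangle+Ce^{-cN}\leq\frac{4d\theta}{1-\theta}\,p+Ce^{-cN}.
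\]
By \eqref{small}, the factor in front of $p$ is less than $1/2$. Hence $p$ and $\langle\xi\rangle$ are at most $Ce^{-cN}$, uniformly in $T$.

A queue with workload above $M$ at time $t$ is still in the same busy period at time $t+M$. At that time, either it has an active extra job, or its envelope is still running and has age at least $M$. The mean number of such envelopes is at most $\lambda N\E(B-M)_+$. Therefore
\begin{equation}\label{work}
\limsup_{T\to\infty}\Big\langle\frac1N\#\{n:v(X_n)>M\}\Big\rangle\leq\E(B-M)_++Ce^{-cN},
\end{equation}
where $X_n$ denotes the state of the $n$-th queue.

Take $N$ large, and then $M$ large, so that the right-hand side of \eqref{work} is at most $1/(2N)$. In time average, all workloads are then at most $M$ with probability at least $1/2$. From such a configuration, the network is empty $M$ time units later with probability at least $e^{-\lambda NM}$. The empty configuration thus has a positive long-run frequency.

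Returns to the empty configuration are regeneration times, so the cycles have finite mean, and the time averages converge to an invariant law $\Pi^N$. This law is unique, because the empty configuration can be reached from every configuration. It is therefore exchangeable. The two bounds follow by letting $T\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof}

We start the network from $\Pi^N$ and compare it with a system of independent busy periods, driven by a path which is deterministic given the initial configuration. Lemma~\ref{coupling} shows that this system forgets its initial condition at a speed that does not depend on $N$. Proposition~\ref{global} keeps the two systems close on any fixed time interval.

\subsection{Long time convergence}

For a constant path $s$, the measure $\nu^s_t$ increases with $t$ to a limit $\nu^s$, and
\begin{equation}\label{tail}
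\|\nu^s\|\leq\frac\lambda{1-\theta}\leq\beta,\qquad\|\nu^s-\nu^s_t\|\leq\E(B-t)_+.
\end{equation}

\begin{lem}\label{fixed}
There is a unique equilibrium environment $\Pi$. If $s^*_k=\Pi(\ell\geq k)$, then $s_1^*=\lambda$ and the restriction of $\Pi$ to the busy states is $\nu^{s^*}$.
\end{lem}

\begin{proof}
By Lemma~\ref{coupling} and \eqref{half}, the map $\Phi(s)=(\nu^s(\ell\geq k))_{k\geq1}$ is $(1/2)$-Lipschitz on $\mathcal S$. It has a unique fixed point $s^*$.

By \eqref{tail}, $s^*_1\leq\beta$, so the truncation has no effect; note that $\beta<1$ under Assumption~\ref{assu}. Write $\alpha=\hat\alpha(s^*)$. For the queue with rates $r_k(s^*)$, idle periods have mean $1/r_0(s^*)=(1-s^*_1)/\alpha$, and busy periods have mean $\|\nu^{s^*}\|/\alpha=s^*_1/\alpha$. A cycle has mean $1/\alpha$, so the invariant law of this queue is $\nu^{s^*}$ plus the mass $1-s^*_1$ at the idle state. This law is an equilibrium environment.

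Conversely, let $s$ be the tail sequence of an equilibrium environment. Its stationary cavity process has mean arrival rate
\[
\sum_{k\geq0}r_k(s)(s_k-s_{k+1})=\lambda\sum_{k\geq0}(s_k^d-s_{k+1}^d)=\lambda.
\]
The workload is stationary with integrable increments, so these increments have mean zero, and $s_1=\lambda$. Thus the truncation has no effect, and busy periods start at rate $r_0(s)(1-s_1)=\hat\alpha(s)$. The restriction of the environment to the busy states is then $\nu^s$. Hence $\Phi(s)=s$, and $s=s^*$.
\end{proof}

Fix a configuration $\mathbf x=(x_1,\dots,x_N)$. Given a path $y$, let $Y$ be the following family of independent busy periods, all driven by $y$. It contains the busy queues of $\mathbf x$ at time $0$, and new busy periods start according to a Poisson process of intensity $N\hat\alpha(y(t))\,\dd t$. Let $Ns^Y_k(t)$ be the number of members of $Y$ with length at least $k$ at time $t$.

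We choose $y$ so that
\begin{equation}\label{meanfield}
y(t)=\E s^Y(t)\quad\text{for all }t\geq0.
\end{equation}
Such a path exists. Indeed, the right-hand side is bounded by $3$, and $\hat\alpha$ and the $\hat r_k$ are Lipschitz, uniformly in $k$. If two paths $y,z$ are used with shared arrivals, the corresponding right-hand sides differ by at most $C(1+t)\int_0^t|y-z|$. Picard iteration therefore converges, and its limit is measurable in $\mathbf x$.

A busy period with workload $v$ lasts on average at most $v/(1-\theta)\leq2v$. By Markov's inequality, the mean number of initial members of $Y$ still present at time $t$ is at most $N\omega(t)$, where
\[
\omega(t)=\frac1N\sum_{n=1}^N\min\Big(1,\frac{2v(x_n)}t\Big),\qquad\omega(0)=1.
\]
The other members of $Y$ at time $t$ form a Poisson process of intensity $N\nu^y_t$. Set
\[
\varepsilon(t)=\omega(t)+\|\nu^y_t-\nu^{s^*}\|.
\]
Then $|y(t)-s^*|\leq\varepsilon(t)\leq4$.

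\begin{lem}\label{longtime}
For all $A>0$ and $n\geq1$,
\[
\varepsilon(nA)\leq2^{2-n}+2\omega(A)+2\,\E(B-A)_++8\int_A^\infty K.
\]
\end{lem}

\begin{proof}
Lemma~\ref{coupling} with $z\equiv s^*$, together with \eqref{tail}, gives
\[
\varepsilon(t)\leq\omega(t)+\E(B-t)_++\int_0^tK(a)\sup_{[t-a,t]}\varepsilon\,\dd a.
\]
Let $\varepsilon^*(t)=\sup_{[t,\infty)}\varepsilon$. Splitting the integral at $a=A$ and using \eqref{half}, we get
\[
\varepsilon^*(t+A)\leq\frac12\,\varepsilon^*(t)+\omega(A)+\E(B-A)_++4\int_A^\infty K.
\]
It remains to iterate from $\varepsilon^*(0)\leq4$.
\end{proof}

\subsection{Propagation of chaos}

From now on $X$ is the stationary network, and $y$, $Y$, $\omega$, $\varepsilon$ are defined conditionally on $\mathbf x=X(0)$. We identify a configuration with the multiset of its busy states. We write $\mathbf d(\cdot,\cdot)$ for the size of the symmetric difference of two multisets.

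\begin{lem}\label{finite}
For every $T>0$ there is a constant $C_T$, independent of $N$, and a coupling such that $\E\,\mathbf d(X(T),Y(T))\leq C_T\sqrt N$.
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{fluct}
\E|s^Y(t)-y(t)|\leq7/\sqrt N.
\end{equation}
Condition on $X(0)$ and recall \eqref{meanfield}. The initial members of $Y$ have independent lengths $\ell_n$, with $\ell_n=0$ once they have ended. By symmetrization, their contribution to $N|s^Y(t)-y(t)|$ has mean at most $2\,\E\sup_k|\sum_n\zeta_n\1_{\ell_n\geq k}|$, where the $\zeta_n$ are independent random signs. After ordering the $\ell_n$, Doob's inequality bounds this by $4\sqrt N$. For the new members, the counts indexed by $k$ are values of one Poisson process run for a time at most $2N$. Doob's inequality bounds their contribution by $2\sqrt{2N}$. This proves \eqref{fluct}.

We now couple the two systems. At time $0$, each busy queue of $X$ is paired with its copy in $Y$. A new pair, with a common first job, is created at the smaller of the two rates at which busy periods start. The difference of these rates creates unpaired busy periods in the system with the larger rate. Likewise, the two members of a pair receive a common job at the smaller of their arrival rates. At the difference of these rates, one member alone receives a job, and the pair is dissolved. Unpaired busy periods evolve with the rates of their own system.

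Both marginal laws are correct, and the two members of a pair are always in the same state. Let $D(t)$ count the unpaired creations and the dissolutions up to time $t$. Then
\[
\mathbf d(X(t),Y(t))\leq2D(t),\qquad|s^X(t)-y(t)|\leq2D(t)/N+|s^Y(t)-y(t)|.
\]
There are at most $N$ pairs, and the truncation does not affect $s^X$ when $b\leq\beta$. Hence $D$ increases at rate at most
\[
CN\big(|s^X(t)-y(t)|+\1_{b(t)>\beta}+1/N\big).
\]
By \eqref{fluct} and Proposition~\ref{global}, $\E D(t)\leq C\int_0^t(\E D(u)+\sqrt N)\,\dd u$. Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The first two points are Lemma~\ref{fixed} and Proposition~\ref{global}. For the third, fix $T>0$.

Given $X(0)$, the new members of $Y(T)$ form a Poisson process of intensity $N\nu^y_T$. We couple it with a Poisson process of intensity $N\nu^{s^*}$, at mean $\mathbf d$-distance $N\|\nu^y_T-\nu^{s^*}\|$. The latter process can be coupled with the busy states of a vector $W\sim\Pi^{\otimes N}$ at mean distance at most $2\sqrt N$. Indeed, both consist of independent points with the same law, and their numbers are Poisson and binomial with mean $\lambda N$. With Lemma~\ref{finite}, we obtain a coupling such that
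\[
\frac1N\,\E\,\mathbf d(X(T),W)\leq\frac{C_T+2}{\sqrt N}+\E\,\varepsilon(T).
\]

Reorder $W$ so that it differs from $X(T)$ in at most $\mathbf d(X(T),W)$ coordinates, and apply the same independent uniform permutation to both vectors. Since $\Pi^N$ and $\Pi^{\otimes N}$ are exchangeable, the resulting vectors have these two laws. A union bound over the first $k$ coordinates gives
\[
\|\Pi^{N,k}-\Pi^{\otimes k}\|\leq2k\Big(\frac{C_T+2}{\sqrt N}+\E\,\varepsilon(T)\Big).
\]

By Proposition~\ref{global} with $M=\sqrt A$,
\[
\limsup_{N\to\infty}\E\,\omega(A)\leq2/\sqrt A+\E(B-\sqrt A)_+.
\]
Take $T=nA$ and use Lemma~\ref{longtime}. Letting $N\to\infty$, and then $n,A\to\infty$, proves the theorem.
\end{proof}

\section{Sharpness of Assumption~\ref{assu}}\label{sharp}

We now drop Assumption~\ref{assu} and prove Theorem~\ref{thm2}. The discipline below uses each large first job to test whether the arrival rate exceeds a threshold $r_*\geq\lambda^d$, which will be chosen at the end.

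Jobs are kept in a stack, and the server works on the top one. A new job is put on top, with one exception. Let $S$ be the size of the first job of the busy period, and let
\[
n=n(S)=\lfloor\lambda^dS/4\rfloor.
\]
Count the arrivals that find this first job alone. If $n\geq1$ and the $n$-th such arrival occurs when the first job has received at most $n/r_*$ units of service, the new job is put \emph{beneath} the first job. We call this event a \emph{swap}.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Given $S$, let $G_n$ be a sum of $n$ independent exponential variables of mean $1$. For $r,r_*\geq\lambda^d$, set
\[
H(r,r_*)=\E\Big[\Big(S-1-\frac{G_n}r\Big)\1_{\{n\geq1,\ G_n\leq nr/r_*\}}\Big].
\]
On the event in the indicator, $S\geq4$ and $G_n/r\leq S/4$, so the integrand is at least $S/2$. Thus $0\leq H\leq\E(S-1)_+<1$, and $H$ is continuous by dominated convergence. For $u\in[0,1]$, define
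\[
\rho(u)=\lambda^d\sum_{j=0}^{d-1}u^j,\qquad f(u)=\lambda^d+(1-\lambda^d)H(\rho(u),r_*)-u.
\]
Then $f(0)>0>f(1)$.

\medskip\noindent\emph{Step 1: each zero of $f$ gives an equilibrium environment.}
Let $f(u)=0$, and set
\[
s_1=\lambda,\qquad s_2=\lambda u,\qquad s_{k+1}=\lambda s_k^d\quad(k\geq2).
\]
Consider a queue with rates $r_k=r_k(s)$. Note that $r_1=\rho(u)$ and $r_k\to0$. Let $T_k$ be the mean time it spends at length $k$ during a busy period.

Time at length $1$ is spent serving the first job or the swapped job. Time at length $1$ or $2$ is spent serving the first job or jobs that arrived at length $1$. For $k\geq2$, time at length $k+1$ is spent serving jobs that arrived at length $k$. Hence $T_1\leq2$, $T_1+T_2\leq1+r_1T_1$ and $T_{k+1}\leq r_kT_k$ for $k\geq2$.

It follows that $\sum_kT_k<\infty$. The busy period is thus finite and every job is completed, so that
\begin{equation}\label{balance}
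T_1+T_2=1+r_1T_1,\qquad T_{k+1}=r_kT_k\quad(k\geq2).
\end{equation}

Measured in the service received by the first job, the arrivals that find it alone form a Poisson process of rate $r_1$. Without a swap, the time spent at length $1$ is $S$. With a swap, it is $G_n/r_1$ plus the size of the swapped job, which is independent of the past and has mean $1$. Therefore $T_1=1-H(r_1,r_*)$.

Write $\alpha=\lambda(1-\lambda^d)$. The equation $f(u)=0$ says that $\alpha T_1=s_1-s_2$. Recall that $r_k(s_k-s_{k+1})=\lambda(s_k^d-s_{k+1}^d)$. Then \eqref{balance} gives
\[
\alpha T_2=\alpha+\lambda(\lambda^d-s_2^d)-(\lambda-s_2)=s_2-s_3,
\]
and by induction $\alpha T_k=s_k-s_{k+1}$ for all $k\geq1$.

Idle periods have mean $1/r_0=(1-\lambda)/\alpha$, so a cycle has mean $1/\alpha$. The invariant law of the queue therefore has tail sequence $s$, and it is an equilibrium environment. Different zeros of $f$ give different environments.

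\medskip\noindent\emph{Step 2: choice of the threshold.}
The continuous function
\[
u\mapsto\lambda^d+(1-\lambda^d)H(\rho(u),\rho(u))-u
\]
is positive at $0$ and negative at $1$. Let $u_*\in(0,1)$ be one of its zeros, and take $r_*=\rho(u_*)$. Then $f(u_*)=0$. We show that $f$ crosses zero upward at $u_*$.

When $r$ increases, so do the integrand and the event in the definition of $H(r,r_*)$. Consequently, $H(r,r_*)-H(r_*,r_*)$ has the sign of $r-r_*$, and its absolute value is at least
\[
\E\Big[\frac S2\,\1_{n\geq1}\,\1_{\{G_n\text{ lies between }n\text{ and }nr/r_*\}}\Big].
\]
The density of $G_n$ at the point $n$ is $n^ne^{-n}/n!\geq1/(e\sqrt n)$. Moreover, $n\geq\lambda^dS/8$ when $n\geq1$. By Fatou's lemma,
\[
\liminf_{r\to r_*}\frac{H(r,r_*)-H(r_*,r_*)}{\ln r-\ln r_*}\geq\frac{\E[S\sqrt n]}{2e}\geq\frac{\lambda^{d/2}\,\E\big[S^{3/2}\1_{S\geq4\lambda^{-d}}\big]}{4\sqrt2\,e}\geq\frac{\kappa-2}{4\sqrt2\,e}.
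\]
The last inequality holds because $\lambda^{d/2}S^{3/2}\leq2S$ when $S<4\lambda^{-d}$.

On $[0,1]$ we have $\rho'(u)\geq\lambda^d\sum_{j=0}^{d-2}u^j\geq\rho(u)/2$. Since $8\sqrt2\,e<31$, the assumption on $\kappa$ gives
\[
\liminf_{u\to u_*}\frac{f(u)}{u-u_*}\geq\frac{(1-\lambda^d)(\kappa-2)}{8\sqrt2\,e}-1>0.
\]
Thus $f$ is negative just to the left of $u_*$ and positive just to the right. As $f(0)>0>f(1)$, it has at least three zeros in $(0,1)$, and Step 1 concludes the proof.
\end{proof}

\end{document}
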